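\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{mainthm}{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kg}{\mathbb K}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Mk}{\mathcal M}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Os}{\mathcal O}
\newcommand{\ex}{\,\|\,}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title[Smoothness of Moduli of Polarized K3 Surfaces]{Smoothness of Moduli Spaces of Polarized K3 Surfaces over the Integers}
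\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Moduli spaces, Niemeier lattices}
\subjclass[2020]{14J28, 14D22, 11H55}

\begin{document}

\begin{abstract}
We determine the largest open part of $\Spec(\Z)$ over which the moduli of K3 surfaces with a primitive polarization of degree $2d$ are smooth. The fiber at a prime $p$ is singular if and only if $p$ divides $d$ exactly once and $(d,p)$ is not on an explicit finite list, on which $d\le 54$. In particular the moduli stack is smooth over $\Z$ for all $d\le 21$, and the first singular fiber occurs in degree $44$ and characteristic $11$. With a level $n$-structure, $n\ge 3$, one obtains regular algebraic spaces over $\Z[1/n]$ to which the same criterion applies.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Fk_{2d}$ be the moduli stack of K3 surfaces with a primitive ample polarization of degree $2d$. Rizov \cite{Riz06} proved that it is a separated Deligne--Mumford stack of finite type over $\Z$. His main theorem says that, after a level structure is added, it becomes a smooth algebraic space over an open part of $\Spec(\Z)$. The primes removed are those of the level and all divisors of $2d$. The aim of this note is to decide exactly which divisors of $2d$ have to be removed.

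Write $p\ex d$ if the prime $p$ divides $d$ and $p^2$ does not. We call a pair $(d,p)$ with $p\ex d$ \emph{exceptional} if
\begin{equation}\label{List1}
d\le 21\qquad\text{or}\qquad d\in\{23,24,26,29,31,35,39,41,47,50,54\},
\end{equation}
or if
\begin{equation}\label{List2}
(d,p)\in\{(22,2),\,(30,2),\,(33,3),\,(34,2),\,(38,2),\,(46,2)\}.
\end{equation}

\begin{mainthm}
Let $d\ge1$ and $n\ge3$. The moduli functor of K3 surfaces with a primitive polarization of degree $2d$ and a full level $n$-structure is represented by a separated regular algebraic space, flat and of finite type over $\Z[1/n]$. Its fiber at a prime $p\nmid n$ is singular if and only if $p\ex d$ and $(d,p)$ is not exceptional. The same criterion holds for $\Fk_{2d}$ at every prime.
\end{mainthm}

Thus $\Fk_{2d}$ is smooth over $\Z$ if and only if $d$ is as in \eqref{List1} or no prime divides $d$ exactly once. More general level structures are allowed in Theorem \ref{Main}.

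Much is known about $\Fk_{2d}$ at the primes dividing $2d$. Deligne \cite{Del81} proved flatness. Ogus \cite[\S2]{Ogu79} showed that a non-smooth point can only lie at a superspecial surface, and that for odd $p$ it is an ordinary quadratic singularity; see also \cite{Bra19}. For odd $p$ it follows that the stack is regular, and smooth unless $p\ex d$; see \cite{MP15}. Quasi-projectivity in odd characteristic is due to Maulik \cite{Mau14} and Madapusi Pera \cite{MP15}, and the fibers are irreducible in all characteristics by \cite{Mad25}. These results say where a singular point may lie and what it looks like. They do not say whether there is one, since ampleness of the polarization is a global condition on the N\'eron--Severi lattice. That question is answered here.

The closest earlier work known to us is that of Kond\=o \cite{Kon06}. To make subgroups of $M_{23}$ act on superspecial K3 surfaces, he constructed polarizations from rank three sublattices of the Niemeier lattice with root system $A_1^{24}$, following an idea of Mukai \cite[Appendix]{Kon98}. Although he does not phrase it so, his six examples are singular points, for
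\[
(d,p)=(22,11),\ (28,7),\ (30,5),\ (33,11),\ (42,7),\ (60,5).
\]
We use the same passage between polarizations and Niemeier lattices. Embeddings into Niemeier lattices whose complements have no roots are also studied, for another purpose, in \cite{AEKS26}. Our starting point is that the rank three lattice can always be chosen to contain a root. This turns the problem into one about binary quadratic forms, which can be solved completely and without a computer.

The note is organized as follows. Section \ref{SecBasic} collects the results that we quote. Section \ref{SecLocal} describes the non-smooth points. It is essentially due to Ogus, and we give proofs which also cover $p=2$. In Section \ref{SecLattices} we reduce the existence of such points to a property of binary forms. Sections \ref{SecExist} and \ref{SecObstr} are the core of the argument: the first constructs forms with this property and the second gives obstructions. In the last section we prove the theorem and draw consequences for liftings to the Witt vectors.

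\medskip
\noindent{\bf Notations}
\medskip

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W$ is its ring of Witt vectors, with Frobenius $\sigma$. A stack over $\Z$ is \emph{smooth at $p$} if it is smooth over $\Z$ at all its points of characteristic $p$.

We write $(x,y)$ for the bilinear form of a lattice $L$, and $x^2=(x,x)$. A \emph{root} is a vector with $x^2=2$. We denote by $L^*$ the dual lattice, by $q_L$ the discriminant form of an even lattice, and by $L(m)$ the lattice with the form multiplied by $m$. The lattice of rank one and determinant $m$ is $\langle m\rangle$.

For a prime $\ell$ there are two even unimodular $\Z_\ell$-lattices of rank two. One is the hyperbolic plane $U$. The other is the lattice $V$ on which $x^2/2$ is the norm form $\Nm$ of the unramified quadratic extension. A lattice of this kind with determinant $m$ is $U$ or $V$ according as the Kronecker symbol $\bigl(\frac{-m}{\ell}\bigr)$ is $1$ or $-1$. For $\ell=p$ we put $\delta=\det V\in\Z_p^\times$.

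\section{Basic Results}\label{SecBasic}

\subsection{Deformations}
Let $X$ be a K3 surface over $k$ and let $\Lb$ be a non-trivial line bundle on $X$.

\begin{thm}[{\cite[Cor. 1.2, Prop. 1.5, Thm. 1.6]{Del81}}]\label{Deligne}
The deformations of $X$ are pro-represented by $W[[t_1,\dots,t_{20}]]$. The deformation space $\Def(X,\Lb)$ is the closed formal subscheme defined by one equation $f$, and $p\nmid f$.
\end{thm}

If $\Lb$ is a primitive polarization of degree $2d$, then $\Def(X,\Lb)$ is the formal neighborhood of the corresponding point of $\Fk_{2d}$. So $\Fk_{2d}$ is flat of relative dimension $19$ over $\Z$. It is smooth in characteristic zero \cite[Prop. 4.3.11]{Riz06}.

Let $(X_A,\Lb_A)$ be a deformation over a local artinian $k$-algebra $A$. The deformations of $X_A$ to $A[\eta]/(\eta^2)$ are classified by $H^1(X_A,\Theta_{X_A/A})$. The obstruction to extending $\Lb_A$ is the cup product with its Chern class in $H^1(X_A,\Omega^1_{X_A/A})$, and this pairing is perfect. Writing $\Fil^\bullet$ for the Hodge filtration, we obtain:
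\begin{equation}\label{Obstr}
\Lb_A\text{ extends to all these deformations}\iff c_1(\Lb_A)\in\Fil^2H^2_{DR}(X_A/A).
\end{equation}

\subsection{Crystalline Cohomology}
The module $H=H^2_{\rm cris}(X/W)$ is free of rank $22$, and $H/pH=H^2_{DR}(X/k)$. It has a perfect pairing and a Frobenius $\Phi$ with $(\Phi x,\Phi y)=p^2\sigma(x,y)$. The Chern class $c_1\colon\NS(X)\to H$ preserves the pairings and satisfies $\Phi c_1=pc_1$. The induced map $\NS(X)/p\NS(X)\to H/pH$ is injective \cite[Prop. 1.4]{Del81}.

In $H/pH$ the subspace $\Fil^2$ is a line and $\Fil^1$ is its orthogonal complement. By Mazur's theorem \cite[Thm. 8.26]{BO78}, the module
\[
H'=\{x\in H\ |\ \Phi x\in pH\}
\]
is the preimage of $\Fil^1$. It has colength one in $H$ and contains $c_1(\NS(X))$.

\subsection{Superspecial K3 Surfaces}
If all slopes of $H$ are equal to $1$, then $\NS(X)$ has rank $22$. This is a consequence of the Tate conjecture for K3 surfaces; see \cite{Mau14,Cha13,MP15}, and \cite{KM16,IIK21} for $p=2$. If the rank is $22$, then $\NS(X)^*/\NS(X)\cong(\Z/p\Z)^{2\sigma_0}$ for some $\sigma_0\ge1$ \cite{Art74,RS83}. We call $X$ \emph{superspecial} if the rank is $22$ and $\sigma_0=1$. Such a surface exists in every characteristic \cite{Ogu79,DK03}.

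For a superspecial $X$ put $\Lambda=\NS(X)(-1)$. This is an even lattice of signature $(21,1)$. By Milgram's formula $q_\Lambda$ has signature $4$ modulo $8$, and the only such form on $(\Z/p\Z)^2$ is $q_{V(p)}$. Hence $\Lambda\otimes\Z_p$ is the sum of a unimodular lattice and $V(p)$. By \cite[Cor. 1.13.3]{Nik80}, $\Lambda$ is the only even lattice with this signature and discriminant form.

\begin{lem}\label{Split}
Let $\lambda\in\Lambda$ be primitive, with $\lambda\in p\Lambda^*$ and $\lambda^2=-2d$. Then $p\ex d$. Moreover $\Lambda\otimes\Z_p$ is the orthogonal sum of a unimodular lattice and a lattice $P\cong V(p)$ containing $\lambda$.
\end{lem}
\begin{proof}
Write $\Lambda\otimes\Z_p=\Lambda'\oplus V(p)$ with $\Lambda'$ unimodular. Then $\lambda=px+y$ with $x\in\Lambda'$ and $y$ primitive in $V(p)$. So $-d=p^2(x^2/2)+p\Nm(y)$, where $\Nm(y)$ is a unit. This gives $p\ex d$.

Complete $y$ to a basis $y,y'$ of $V(p)$ and let $P$ be spanned by $\lambda$ and $y'$. The quadratic forms of $P(1/p)$ and $V$ agree modulo $p$, so $P\cong V(p)$. As $(P,\Lambda)\subset p\Z_p$, the lattice $P$ is an orthogonal summand. Comparing determinants shows that its complement is unimodular.
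\end{proof}

\section{The Local Structure of the Moduli Stack}\label{SecLocal}

\subsection{Non-Smooth Points}

\begin{prp}\label{NonSmooth}
For a primitive line bundle $\Lb$ on a K3 surface $X$ over $k$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Def(X,\Lb)$ is not formally smooth over $W$.
\item[(ii)] The de Rham class of $\Lb$ lies in $\Fil^2$.
\item[(iii)] $X$ is superspecial and $\Lb\in p\NS(X)^*$.
\end{enumerate}
If they hold and $(\Lb,\Lb)=2d$, then $p\ex d$ and $H'=\NS(X)\otimes W$.
\end{prp}
\begin{proof}
By Theorem \ref{Deligne}, (i) says that $f$ modulo $p$ has no linear term. By \eqref{Obstr} with $A=k$ this is equivalent to (ii).

Assume (ii) and put $\xi=c_1(\Lb)\in H$. As $\Lb$ is primitive, the image of $\xi$ spans $\Fil^2$. Hence $H'=\{x\in H\ |\ (x,\xi)\in pW\}$, and in particular $\Lb\in p\NS(X)^*$. The map $\phi=p^{-1}\Phi\colon H'\to H$ fixes $\xi$ and satisfies $(\phi x,\phi y)=\sigma(x,y)$. So $\phi(H')\subset H'$, and equality holds because both modules have discriminant of valuation $2$. It follows that $H'=E\otimes_{\Z_p}W$, where $E$ is the module of fixed vectors of $\phi$. Thus all slopes of $H$ are $1$, and $\NS(X)$ has rank $22$. The map $\NS(X)\otimes\Z_p\to E$ is injective modulo $p$, hence bijective. Therefore $\sigma_0=1$, and (iii) holds.

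Assume (iii). Then $\NS(X)\otimes W$ has colength one in $H$, so it equals $H'$. The class of $\Lb$ is thus orthogonal to $\Fil^1$, which gives (ii). Finally $p\ex d$ by Lemma \ref{Split}.
\end{proof}

\subsection{The Local Equation}

\begin{prp}\label{LocalEq}
If the conditions of Proposition \ref{NonSmooth} hold, then $\Def(X,\Lb)$ is pro-represented by
\[
W[[t_1,\dots,t_{20}]]/(t_1t_2+t_3t_4+\dots+t_{19}t_{20}-p).
\]
\end{prp}
\begin{proof}
Let $f$ be as in Theorem \ref{Deligne} and let $\bar f$ be its reduction modulo $p$.

\step1 \emph{The Hessian matrix of $\bar f$ at the origin is invertible.} Otherwise there is a non-zero tangent vector $\theta\colon k[[t_1,\dots,t_{20}]]\to A=k[\epsilon]/(\epsilon^2)$ which kills $\bar f$ and all its partial derivatives. Let $(X_A,\Lb_A)$ be the corresponding deformation. By Taylor's formula every lift of $\theta$ to $A[\eta]/(\eta^2)$ kills $\bar f$. So $c_1(\Lb_A)$ lies in $\Fil^2$ by \eqref{Obstr}. It is non-zero modulo $\epsilon$, so it generates $\Fil^2$, and it is horizontal for the Gauss--Manin connection. But the map $\Fil^2\to\Fil^1/\Fil^2$ induced by the connection along $\theta$ is contraction with the Kodaira--Spencer class of $\theta$. This map is non-zero, a contradiction.

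\step2 \emph{We have $f(0)\notin p^2W$.} Otherwise the point $t=0$ is a formal lift of $X$ to $W$ such that $\Lb$ extends modulo $p^2$. This lift gives an isotropic direct summand of rank one in $H$ which lifts $\Fil^2$. We choose its generator $\omega$ so that $\xi=c_1(\Lb)=\omega+py$ with $y\in H$. Modulo $p^2$, the class $\xi$ is the de Rham class of the extension of $\Lb$ (see \cite[\S3]{BO83}), and so it is orthogonal to $\omega$. Hence $(y,\omega)\in pW$, that is, $y\in H'$. Since $H'=\NS(X)\otimes W$ is even, we get
\[
d=\tfrac12(\xi,\xi)=p(\omega,y)+p^2\cdot\tfrac12(y,y)\in p^2W .
\]
This contradicts $p\ex d$.

\step3 By Step 1 and Hensel's lemma, $f$ has a critical point with coordinates in $pW$. The value of $f$ there is congruent to $f(0)$ modulo $p^2$. After a translation and multiplication by a unit, $f=-p+Q+(\text{terms of degree}\ge3)$, where the quadratic form $Q$ has an invertible polar form. The partial derivatives of $Q$ generate $(t_1,\dots,t_{20})$, so the higher terms can be removed, degree by degree, by changes of coordinates. Finally $Q$ is split because $k$ is algebraically closed.
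\end{proof}

\section{Quadratic Lattices Related to the Non-Smooth Points}\label{SecLattices}

In this section we fix $d$ and $p$ with $p\ex d$.

\subsection{A Genus of Ternary Lattices}

\begin{dfn}
Let $\Tk(d,p)$ be the set of positive definite even lattices $T$ of rank three such that
\[
T\otimes\Z_\ell\cong U\oplus\langle-2d\rangle\quad(\ell\ne p),\qquad T\otimes\Z_p\cong V\oplus\langle2d\delta\rangle .
\]
\end{dfn}

These lattices have determinant $2d$.

\begin{lem}\label{HasRoot}
Some lattice in $\Tk(d,p)$ contains a root.
\end{lem}
\begin{proof}
Let $B$ be the space of elements of trace zero in the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, with $x^2=2d\,{\rm Nrd}(x)$. It is positive definite of determinant $2d$, and $p$ is the only prime at which it is anisotropic. The lattice $V\oplus\langle2d\delta\rangle$ is anisotropic because $p\ex d$. A ternary space over $\Q_\ell$ is determined by its determinant and by whether it is isotropic. So each of the local lattices in the definition spans a space isometric to $B\otimes\Q_\ell$.

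Both $U$ and $V$ contain roots. By the Hasse--Minkowski theorem there is an $r\in B$ with $r^2=2$. Take any lattice in $B$ which contains $r$. It has the required localization at almost all primes. At the others, Witt's theorem lets us replace the localization by a lattice of the required type which contains $r$.
\end{proof}

\subsection{Niemeier Lattices}
A \emph{Niemeier lattice} is a positive definite even unimodular lattice of rank $24$.

\begin{prp}\label{Criterion}
For any $T\in\Tk(d,p)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Fk_{2d}$ is not smooth at $p$.
\item[(ii)] There is a primitive $\lambda\in\Lambda$ with $\lambda\in p\Lambda^*$ and $\lambda^2=-2d$ which is orthogonal to no root.
\item[(iii)] There is a positive definite even lattice $M$ of rank $21$, without roots, with $q_M\cong-q_T$.
\item[(iv)] There is a primitive embedding of $T$ into a Niemeier lattice such that no root is orthogonal to $T$.
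\end{enumerate}
\end{prp}
\begin{proof}
An ample class on a K3 surface is orthogonal to no $(-2)$-class. Conversely, a class of positive square with this property becomes ample after a change of sign and reflections in $(-2)$-classes \cite[Ch. 8, \S2]{Huy16}. So (i) and (ii) are equivalent by Proposition \ref{NonSmooth}. The equivalence of (iii) and (iv) is \cite[Cor. 1.6.2]{Nik80}.

Assume (ii) and put $M=\lambda^\perp$. At a prime $\ell\ne p$ the lattice $\Lambda$ is unimodular, so the $\ell$-part of $q_M$ is that of $-q_{\langle-2d\rangle}$. At $p$ we use Lemma \ref{Split}. In $V$ the complement of a primitive vector of square $m$ is $\langle m\delta\rangle$. Hence the complement of $\lambda$ in $P$ is $\langle-2d\delta\rangle$, and the $p$-part of $q_M$ is that of $-q_{\langle2d\delta\rangle}$. Thus $q_M\cong-q_T$.

Assume (iii). We construct an even overlattice of $\Z\lambda\oplus M$, where $\lambda^2=-2d$, prime by prime. At $\ell\ne p$ we glue along an anti-isometry between the $\ell$-parts of the two discriminant forms. At $p$, note that $\Nm$ takes all unit values, so $V(p)$ contains a primitive vector of square $-2d$. Hence $V(p)$ is an overlattice of $\langle-2d\rangle\oplus\langle-2d\delta\rangle$ in which both summands are primitive. It corresponds to an isotropic subgroup of the discriminant group. The $p$-part of $q_M$ is $q_{\langle-2d\delta\rangle}$, so we can glue $\Z\lambda$ and $M$ along the same subgroup.

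The resulting lattice has signature $(21,1)$ and discriminant form $q_{V(p)}$, so it is $\Lambda$. By construction $\lambda$ is primitive, $\lambda/p\in\Lambda^*$ and $\lambda^\perp=M$.
\end{proof}

\subsection{Binary Forms}
We write $[a,b,c]$ for the form $ax^2+2bxy+cy^2$ with $a,b,c\in\Z$. Call it \emph{admissible} if it is positive definite and all its values are $0$ or $3$ modulo $4$. Then $b\equiv ac\pmod2$, and $d(F)=(ac-b^2)/4$ is an integer. Equivalence of forms means equivalence under ${\rm GL}_2(\Z)$. Every form is equivalent to a \emph{reduced} one, that is, one with $0\le2b\le a\le c$.

Let $T$ be a positive definite even ternary lattice with a root $r$. Then
\[
F(w)=2w^2-(w,r)^2
\]
is an admissible form on $T/\Z r$, and $\det T=2d(F)$. The value $F(w)$ is the determinant of the Gram matrix of $r,w$. It is also twice the square of the projection of $w$ to $r^\perp$. Conversely, an admissible form $F=[a,b,c]$ comes from a unique pair $(T_F,r)$. If $i,j\in\{0,1\}$ are the parities of $a$ and $c$, then $T_F$ has a basis $r,u,v$ with
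\[
(r,u)=i,\quad (r,v)=j,\quad u^2=\frac{a+i}2,\quad v^2=\frac{c+j}2,\quad (u,v)=\frac{b+ij}2 .
\]

\begin{dfn}
An admissible form $F$ is \emph{realizable} if $T_F$ has a primitive embedding into a Niemeier lattice such that no root is orthogonal to $T_F$. It is \emph{of type $(d,p)$} if $T_F\in\Tk(d,p)$.
\end{dfn}

Lemma \ref{HasRoot} and Proposition \ref{Criterion} give the following.

\begin{cor}\label{FormCrit}
Forms of type $(d,p)$ exist. If $F$ is any one of them, then $\Fk_{2d}$ is smooth at $p$ if and only if $F$ is not realizable.
\end{cor}

\begin{lem}\label{Type}
Let $F=[a,b,c]$ be admissible with $d(F)=d$.
\begin{enumerate}
\item[(a)] Suppose that for each prime $\ell\mid d$ the form $F$ takes a value $m$ such that $\bigl(\frac{-m}{\ell}\bigr)=-1$ if $\ell=p$, and $\bigl(\frac{-m}{\ell}\bigr)=1$ if $\ell\ne p$. Then $F$ is of type $(d,p)$.
\item[(b)] Suppose that $F$ is of type $(d,p)$. Then $a,b,c$ are not all divisible by $4$. If $4\mid d$, then no value of $F$ is $3$ modulo $8$.
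\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\ell\mid d$, the value $m$ gives a unimodular plane in $T_F\otimes\Z_\ell$. It is $V$ if $\ell=p$ and $U$ otherwise. For $\ell\nmid d$, the form $w^2/2$ defines a smooth conic over $\Z_\ell$. This conic has a point, so $T_F\otimes\Z_\ell$ contains $U$. In all cases the determinant fixes the complement of the plane.

(b) If $4$ divides $a$, $b$ and $c$, then all products in $T_F$ are even. This is impossible, as $T_F\otimes\Z_2$ contains a unimodular plane. If $4\mid d$, then $T_F\otimes\Z_2\cong U\oplus\langle-2d\rangle$. On a unimodular plane in this lattice, the form $w^2/2$ agrees modulo $2$ with that of the projection to $U$. So the plane is isometric to $U$, and every odd value of $F$ is $7$ modulo $8$.
\end{proof}

\section{Construction of Realizable Forms}\label{SecExist}

For the facts about Golay codes and Niemeier lattices used in this section and the next, see \cite[Chs. 3, 10, 16, 18]{CS99}.

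\subsection{The Binary Golay Code}\label{SecBinary}
The Niemeier lattice $N$ with root system $A_1^{24}$ consists of the vectors $w/\sqrt2$, where $w\in\Z^{24}$ reduces modulo $2$ to a word of the binary Golay code. The weights of the words are $0,8,12,16,24$. The roots are $\pm\sqrt2e_i$, and they form one orbit under the automorphism group. Take $r=\sqrt2e_{24}$. Dropping the last coordinate identifies $N/\Z r$ with the lattice $N'\subset\Z^{23}$ of vectors which reduce to a word of the punctured code. The form $2w^2-(w,r)^2$ on $N/\Z r$ becomes the sum of the $23$ squares.

Hence $F$ is realizable in $N$ if and only if
\begin{equation}\label{SumSq}
F=\sum_{i=1}^{23}g_i^2,\qquad g_i=u_ix+v_iy\ne0,
\end{equation}
where $u=(u_i)$ and $v=(v_i)$ are a basis of a primitive sublattice of $N'$.

Two words cut the $24$ positions into four parts, and the union of any two parts is a word. Take twice a word of weight $0$, $8$ or $12$, or take two octads meeting in $0$, $4$ or $2$ points. This gives parts of sizes
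\begin{equation}\label{Parts}
\begin{gathered}
(24,0,0,0),\quad(16,8,0,0),\quad(12,12,0,0),\\
(8,8,8,0),\quad(12,4,4,4),\quad(10,6,6,2).
\end{gathered}
\end{equation}
Since $M_{24}$ is transitive, the last position can be put into any non-empty part.

Now take $23$ linear forms $g_i$, and count how many are congruent modulo $2$ to $x$, to $y$, to $x+y$ and to $0$. Suppose that these four numbers arise, in some order, from a quadruple in \eqref{Parts} by subtracting $1$ from a positive entry. Then the $g_i$ can be ordered so that $u,v\in N'$.

Every row of Table \ref{Rows} is a list of $23$ forms satisfying this condition. The entries say how many forms of each shape are taken, and the signs may be chosen independently. The sum of the squares is $[a_0,b_0,c_0]$, where $b_0=\beta$ if all signs are positive. From row 7 on there is a form $x\pm y$, so $b_0$ can be any integer with $|b_0|\le\beta$ and $b_0\equiv\beta\pmod2$.

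\begin{table}[ht]
\[
\begin{array}{r|ccccccc|ccc}
 & x & x\pm2y & y & 2x\pm y & x\pm y & 2x & 2y & a_0 & c_0 & \beta\\ \hline
1 & 0&0&22&1&0&0&0 & 4&23&2\\
2 & 0&0&15&1&0&0&7 & 4&44&2\\
3 & 0&0&11&1&0&0&11 & 4&56&2\\
4 & 0&0&10&1&0&0&12 & 4&59&2\\
5 & 0&0&15&0&0&1&7 & 4&43&0\\
6 & 0&0&11&0&0&1&11 & 4&55&0\\ \hline
7 & 0&0&16&0&7&0&0 & 7&23&7\\
8 & 3&1&12&0&3&0&4 & 7&35&5\\
9 & 1&3&12&0&3&0&4 & 7&43&9\\ \hline
10 & 0&0&15&0&8&0&0 & 8&23&8\\
11 & 4&0&12&0&4&0&3 & 8&28&4\\
12 & 3&1&12&0&4&0&3 & 8&32&6\\
13 & 3&1&11&0&4&0&4 & 8&35&6\\ \hline
14 & 0&0&12&0&11&0&0 & 11&23&11\\
15 & 5&1&10&0&5&0&2 & 11&27&7\\
16 & 3&3&10&0&5&0&2 & 11&35&11\\ \hline
17 & 0&0&11&0&12&0&0 & 12&23&12\\
18 & 6&0&10&0&6&0&1 & 12&20&6\\
19 & 5&1&10&0&6&0&1 & 12&24&8\\ \hline
20 & 8&0&8&0&7&0&0 & 15&15&7\\
21 & 7&0&8&0&8&0&0 & 15&16&8\\
22 & 8&0&7&0&8&0&0 & 16&15&8\\ \hline
23 & 10&0&6&0&6&0&1 & 16&16&6\\
24 & 6&0&6&0&10&0&1 & 16&20&10\\
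25 & 6&0&6&0&10&1&0 & 20&16&10\\
26 & 5&1&6&0&10&1&0 & 20&20&12
\end{array}
\]
\caption{Lists of $23$ linear forms.}\label{Rows}
\end{table}

We also allow the following \emph{variants} of rows 20--22. Replacing one $y$ by $2x\pm y$ adds $4$ to $a_0$ and $2$ to $\beta$. Replacing one $x$ by $x\pm2y$ adds $4$ to $c_0$ and $2$ to $\beta$. Either or both replacements may be made.

\begin{lem}\label{Add}
Let $F_0=[a_0,b_0,c_0]$ come from a row of Table \ref{Rows} or from a variant. Let $G=[a',b',c']$ be positive semi-definite, and for rows 1--6 assume that $G$ is a multiple of $y^2$. Then $F_0+8G$ is realizable.
\end{lem}
\begin{proof}
By a theorem of Mordell \cite{Mor30}, $G=m_1^2+\dots+m_5^2$ for integral linear forms $m_j$. (In the degenerate case this is Lagrange's theorem.) In every list the copies of $x$ and of $y$ contain five disjoint pairs of equal forms. Replace the $j$-th pair $g,g$ by $g+2m_j$, $g-2m_j$. This adds $8G$ to the sum of the squares. The classes modulo $2$ do not change, so the new forms are non-zero and still $u,v\in N'$.

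We check that $u$ and $v$ are independent in $N'/\ell N'$ for every prime $\ell$. For odd $\ell$, the span of the new forms modulo $\ell$ contains the old forms, and hence $x$ and $y$. From row 7 on, $u$ and $v$ are independent already in $\Z^{23}/2\Z^{23}$. In rows 1--6 the $m_j$ are multiples of $y$, so $u=2e_i$ for some $i$. Then $u\notin2N'$ because $e_i\notin N'$, while $v$ and $u+v$ have odd entries.
\end{proof}

\subsection{The Ternary Golay Code}\label{SecTernary}
The Niemeier lattice $N$ with root system $A_2^{12}$ consists of the vectors of $(A_2^*)^{12}$ whose class in $(\Z/3\Z)^{12}$ is a word of the ternary Golay code. The weights are $0,6,9,12$.

Let $z\in A_2^*$ have products $(i,j)$ with the two simple roots. Then
\[
z^2=\tfrac23\nu(z),\qquad \nu(z)=i^2+ij+j^2,
\]
and $z\in A_2$ if and only if $i\equiv j\pmod3$. Call $z$ \emph{regular} if it is orthogonal to no root. Up to the Weyl group this means $i,j\ge1$. For regular $z\in A_2$ the number $\nu(z)$ is $3$, $12$ or at least $21$. For regular $z\notin A_2$ it is at least $7$.

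\begin{lem}\label{Three}
An admissible form $F=[3,b,c]$ with $d(F)=d$ is realizable if $d=42$, or if $d>50$ and $d\ne54,56$.
\end{lem}
\begin{proof}
The form is equivalent to $[3,0,4d/3]$ or $[3,1,(4d+1)/3]$. So it is determined by $d$, and $d\not\equiv1\pmod3$.

Let $S\subset N$ be the last copy of $A_2$. It is primitive. Let $v\in N$ have regular components $z_1,\dots,z_{11}$ in the other copies, and suppose that $v$ has product $\pm1$ with some root of these copies. Then $T=S+\Z v$ is primitive, no root is orthogonal to it, and $\det T=3\sum z_i^2=2\sum\nu(z_i)$. It is therefore enough to achieve $\sum\nu(z_i)=d$. The only constraint is that the classes of the $z_i$ form a word of the punctured code. This code has words of weights $0$, $5$ and $6$.

For the zero word, take $j\le3$ components $(2,2)$ and let the others be $(1,1)$. This gives $d=33,42,51,60$.

Now take a word of weight $w\in\{5,6\}$. On its support use $j\le3$ vectors $\pm(1,3)$ and $w-j$ vectors $\pm(1,2)$, with the signs prescribed by the word. These have $\nu=13$ and $\nu=7$. Elsewhere use vectors $(k_i,k_i)$ with $k_i\ge1$. For any $m\ge0$, three of the $k_i$ can be chosen with sum of squares $3+8m$, by Gauss's three squares theorem. Let the others be $1$, except that one of them may be $2$. We obtain
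\[
d=33+4w+3s,\qquad s=2j+8m\quad\text{or}\quad s=2j+8m+3 .
\]
Every $s\ge0$ other than $1$ occurs. This gives all remaining values of $d$.
\end{proof}

\subsection{Forms of Large Determinant}

\begin{prp}\label{Large}
If $d>50$ and $d\ne54$, then every form $F$ of type $(d,p)$ is realizable.
\end{prp}
\begin{proof}
We may take $F=[a,b,c]$ reduced. Note that $ac=4d+b^2>200$. For $4\le a\le12$, to \emph{use a row} means to apply Lemma \ref{Add} with $a_0=a$, $b_0=b$ and $8G=(c-c_0)y^2$. We will also use the equivalence
\begin{equation}\label{Flip}
[a,b,c]\sim[a,\,a-b,\,a-2b+c].
\end{equation}
Congruences for $c$ are modulo $8$.

\medskip\noindent{\it The case $a=3$.} Lemma \ref{Type} (b) excludes $d=56$, so Lemma \ref{Three} applies.

\medskip\noindent{\it The case $a=4$.} If $b=2$, then $c=d+1\ge52$, and we use row 1, 2, 3 or 4 according as $c\equiv7,4,0$ or $3$. If $b=0$, then $c=d\ge51$ is odd by Lemma \ref{Type} (b), and we use row 5 or 6.

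\medskip\noindent{\it The case $a=7$.} By \eqref{Flip} we may assume instead that $b$ is odd and $1\le b\le7$. Then $c$ is odd and $c\ge31$. Use row 7 if $c\equiv7$, and row 9 if $c\equiv3$ and $c\ge43$. If $c=35$, then $d>50$ forces $b\le5$, and we use row 8.

\medskip\noindent{\it The case $a=8$.} Here $c\ge27$. If $c\ge28$, use one of the rows 10--13. If $c=27$, then $b=0,2,4$ give $d=54,53,50$. So $F=[8,2,27]\sim[8,6,31]$, and we use row 10.

\medskip\noindent{\it The case $a=11$.} Again we may assume that $b$ is odd and $1\le b\le11$. Then $c$ is odd and $c\ge19$. If $c=19$, then $b=1$ and $d=52$, which Lemma \ref{Type} (b) excludes. Use row 14 if $c\equiv7$, and row 16 if $c\equiv3$ and $c\ge35$. If $c=27$, then $b=9,11$ would give $d=54,44$. So $b\le7$, and we use row 15.

\medskip\noindent{\it The case $a=12$.} Here $c\ge19$. Use row 17, 18 or 19 if $c\equiv7$, $4$ or $0$. Let $c\equiv3$. If $b=2$ or $6$, then $d=3c-b^2/4$ is divisible by $4$, which Lemma \ref{Type} (b) excludes. If $b=0$ or $4$, apply \eqref{Flip} and use row 17.

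\medskip\noindent{\it The case $a\ge15$.} Choose $a_0,c_0\in\{15,16,19,20\}$ congruent to $a,c$ modulo $8$. Then $a\ge a_0$ and $c\ge c_0$. Each of the sixteen pairs $(a_0,c_0)$ occurs in rows 20--26 or in a variant, and $b\equiv\beta\pmod2$. If $b\le\beta$, apply Lemma \ref{Add} with $b_0=b$.

Otherwise write $b=b_0+8j$ with $\beta-8<b_0\le\beta$ and $j\ge1$. Put $b_*=\beta+2$, except that $b_*=10$ in row 23. Then $b\ge b_*+8(j-1)$. For row 23 this uses that $b\equiv2\pmod4$, by Lemma \ref{Type} (b). In all sixteen cases $2b_*>\max(a_0,c_0)$. Hence
\[
c\ge a\ge2b>\max(a_0,c_0)+16(j-1).
\]
The numbers $a-a_0$ and $c-c_0$ are multiples of $8$, so they are at least $16j-8\ge8j$. Therefore $F-[a_0,b_0,c_0]=8G$ with $G$ positive semi-definite, and Lemma \ref{Add} applies.
\end{proof}

\section{Obstructions to Realizability}\label{SecObstr}

\subsection{A Bound from the Weyl Vector}
Let $F=[a,b,c]$ be realized in a Niemeier lattice $N$ with root system $R$, and put $d=d(F)$. Let $r,u,v$ be the basis of $T_F$ given above. The lattice $S=\Z r+\Z u$ has determinant $a$. The projection $z$ of $v$ to $S^\perp$ has $z^2=2d/a$. Let $R_S$ be the system of roots orthogonal to $S$, and let $\rho$ be half the sum of its positive roots.

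\begin{lem}\label{Weyl}
We have $2d/a\ge\rho^2$.
\end{lem}
\begin{proof}
For $\alpha\in R_S$ the number $(\alpha,z)=(\alpha,v)$ is a non-zero integer. Choose the positive roots by its sign. The projection of $z$ to the span of $R_S$ is then a combination of the fundamental weights with all coefficients at least $1$. The fundamental weights have non-negative products with each other, and their sum is $\rho$.
\end{proof}

A component of $R_S$ of rank $n_i$ and Coxeter number $h_i$ has $n_ih_i$ roots. It contributes $n_ih_i(h_i+1)/12$ to $\rho^2$, which is $\frac12$, $2$, $5$ for $A_1$, $A_2$, $A_3$. Since $\sum n_i\le22$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\rho^2\ge\frac{m(m+22)}{264},\qquad m=\#R_S .
\end{equation}

As $r\in R$, the system $R$ is not empty. By Venkov's theorem \cite[Ch. 18]{CS99} its components have a common Coxeter number $h$, it has $24h$ elements, and $\sum_{\alpha\in R}(\alpha,w)^2=2hw^2$ for all $w\in N\otimes\Q$. Taking $w=r$ shows that $20h+6$ roots are orthogonal to $r$. Now take for $w$ the projection of $u$ to $r^\perp$. It has $w^2=a/2$, and its products with these $20h+6$ roots are integers. So at most $ha$ of the products are non-zero, and
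\begin{equation}\label{Count}
m\ge(20-a)h+6 .
\end{equation}

\subsection{Forms of Small Determinant}

\begin{prp}\label{Small}
Let $F=[a,b,c]$ be realizable, with $d=d(F)\le50$.
\begin{enumerate}
\item[(a)] If $a=3$, then $d\in\{33,42\}$.
\item[(b)] If $a=4$, then $d\in\{22,30,38,40,43,46,48\}$.
\item[(c)] If $a=7$, $8$ or $11$, then $d\ge28$, $30$ or $33$, respectively.
\end{enumerate}
Moreover, the forms $[7,1,19]$, $[8,2,20]$, $[11,5,19]$ and $[11,2,20]$ are not realizable.
\end{prp}
\begin{proof}
The last four forms have $d=33,39,46,54$. So throughout we may assume that $F$ is realizable, that $a\in\{3,4,7,8,11\}$, and that either $d\le50$, or $a=11$ and $d\le54$. If $a\le4$, then $u$ is a root.

\step1 \emph{The case $h\ge4$ does not occur.} For $a=7,8,11$, inequality \eqref{Count} gives $m\ge58,54,42$. For $a=3,4$ and $h\ge5$ it gives $m\ge91,86$. In each case Lemma \ref{Weyl} and \eqref{CS} give $d\ge56$.

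If $h=4$, then $R=A_3^8$. For $a=3$ we have $R_S\supset A_3^7$, so $d\ge\frac32\cdot35>50$. For $a=4$ we have $R_S\supset A_3^6$, so $d\ge60$.

\step2 \emph{The case $h=3$.} Here $R=A_2^{12}$, and we use the notation of Section \ref{SecTernary}.

Let $a\ge7$. Let $u_1,\dots,u_{11}$ be the components of $u$ in the copies of $A_2^*$ which do not contain $r$. Then $\sum u_i^2\le a/2$, so $\sum\nu(u_i)\le\lfloor3a/4\rfloor$. The $i$-th copy contributes $2$ to $\rho^2$ if $\nu(u_i)=0$, and $\frac12$ if $\nu(u_i)=1$. In all cases it contributes at least $2-\frac32\nu(u_i)$. Hence $\rho^2\ge22-\frac32\lfloor3a/4\rfloor$. For $a=7,8,11$, Lemma \ref{Weyl} gives $d\ge51,52,55$, contrary to our assumption.

Let $a=3$. Then $S$ is one of the copies of $A_2$. The other eleven components $z_i$ of $v$ are regular, and $d=\sum\nu(z_i)$. If one of them is not in $A_2$, then at least five are not, and $d\ge5\cdot7+6\cdot3=53$. So all of them lie in $A_2$, and $d=33$ or $42$.

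Let $a=4$. Then $r$ and $u$ lie in different copies of $A_2$, and the other ten components $z_i$ of $v$ are regular. If $v\notin A_2^{12}$, then at least four of them are not in $A_2$, and $d=2z^2\ge\frac43(4\cdot7+6\cdot3)>50$. So $v\in A_2^{12}$. The projection of $A_2$ orthogonal to a root is generated by a vector of square $\frac32$. Thus
\[
d=\tfrac43\sum\nu(z_i)+3(k_1^2+k_2^2)\qquad\text{with }k_1,k_2\in\Z.
\]
As $d\le50$, all $\nu(z_i)$ equal $3$, and $d\in\{40,43,46\}$.

\step3 \emph{The case $h=2$.} We now write $u,v$ for the vectors of $N'$ in \eqref{SumSq}. The lattice $N'$ has no vector of square $3$, so $a\ne3$.

If $a=4$, then $u=\pm2e_i$. So $d=\sum_{j\ne i}v_j^2$ is a sum of $22$ non-zero squares. The positions of the even $v_j$ are obtained from a Golay word by deleting two positions. Their number $e$ is therefore $0$, $6$, $7$, $8$ or at least $10$. The difference $d-22-3e$ is $0$, $8$ or at least $12$, and it is divisible by $8$ if $e=0$. This leaves the values in (b).

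If $a\ge7$, then $u$ has at least $23-a$ entries equal to zero. So $\rho^2\ge(23-a)/2$ and $d\ge a(23-a)/4$. This proves (c).

It remains to exclude the four forms. Let $w_1,w_2,w_3$ be the numbers of odd entries of $u$, $v$ and $u-v$. For each $i$ the three integers $u_i$, $v_i$, $u_i-v_i$ are not all zero, and either two or none of them are odd. So the sum of their squares, plus three times the number of odd ones, is at least $8$. Summing over $i$ gives
\begin{equation}\label{Ineq}
a+c+(a-2b+c)+3(w_1+w_2+w_3)\ge184 .
\end{equation}
The number of odd entries of a vector of $N'$ belongs to $\{0,7,8,11,12,15,16,23\}$. It is at most the square of the vector and is congruent to it modulo $4$. It can be $23$ only if the square is $7$ modulo $8$. This gives the following upper bounds.
\[
\begin{array}{c|c|c|c}
F & \text{squares of }u,\ v,\ u-v & \text{bounds for }w_1,w_2,w_3 & \text{left side of \eqref{Ineq}}\\ \hline
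{[7,1,19]} & 7,\ 19,\ 24 & 7,\ 15,\ 16 & \le164\\
{[8,2,20]} & 8,\ 20,\ 24 & 8,\ 16,\ 16 & \le172\\
{[11,5,19]} & 11,\ 19,\ 20 & 11,\ 15,\ 16 & \le176\\
{[11,2,20]} & 11,\ 20,\ 27 & 11,\ 16,\ 15 & \le184
\end{array}
\]
The first three forms violate \eqref{Ineq}. For the last one, equality must hold everywhere. Then each $(u_i,v_i)$ is $\pm1$ or $\pm2$ times one of $(1,0)$, $(0,1)$, $(1,1)$, so $u_iv_i\ge0$. Both entries are odd for $(w_1+w_2-w_3)/2=6$ indices. Hence $b=\sum u_iv_i\ge6$, whereas $b=2$.
\end{proof}

\section{Moduli Spaces of Polarized K3 Surfaces over $\Z$}

\subsection{The Moduli Stack}

\begin{thm}\label{Stack}
The stack $\Fk_{2d}$ is regular. It fails to be smooth at $p$ if and only if $p\ex d$ and $(d,p)$ is not exceptional. In that case it has finitely many non-smooth points in characteristic $p$, with local rings as in Proposition \ref{LocalEq}.
\end{thm}
\begin{proof}
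By Proposition \ref{NonSmooth} the stack is smooth at $p$ unless $p\ex d$. The ring in Proposition \ref{LocalEq} is regular, and it is formally smooth over $W$ away from its closed point. Since $\Fk_{2d}$ is of finite type, this proves regularity and finiteness. For $p\ex d$ we apply Corollary \ref{FormCrit}.

\step1 If $d>50$ and $d\ne54$, then $\Fk_{2d}$ is not smooth at $p$, by Proposition \ref{Large}.

\step2 Let $d\le21$. A reduced form of type $(d,p)$ has $3a^2\le16d$, so $a\in\{3,4,7,8\}$. By Proposition \ref{Small} it is not realizable. Hence $\Fk_{2d}$ is smooth at $p$.

\step3 There remain $37$ pairs, with $22\le d\le50$ or $d=54$. The two lists below give a form $F$ of type $(d,p)$ for each of them. The type is checked with Lemma \ref{Type} (a), taking $m=a$ if $\ell\nmid a$ and $m=c$ otherwise.

The $20$ exceptional pairs are the following.
\[
\begin{array}{cc|cc|cc}
(d,p)&F&(d,p)&F&(d,p)&F\\ \hline
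(22,2)&[8,0,11]&(31,31)&[4,0,31]&(39,13)&[8,2,20]\\
(23,23)&[3,1,31]&(33,3)&[7,1,19]&(41,41)&[3,1,55]\\
(24,3)&[7,3,15]&(34,2)&[4,2,35]&(46,2)&[11,5,19]\\
(26,2)&[3,1,35]&(35,5)&[3,1,47]&(47,47)&[3,1,63]\\
(26,13)&[7,1,15]&(35,7)&[4,0,35]&(50,2)&[4,2,51]\\
(29,29)&[3,1,39]&(38,2)&[3,1,51]&(54,2)&[11,2,20]\\
(30,2)&[11,1,11]&(39,3)&[3,0,52]&&
\end{array}
\]
By Proposition \ref{Small} none of these forms is realizable. The other $17$ pairs are the following.
\[
\begin{array}{cc|cc|cc}
(d,p)&F&(d,p)&F&(d,p)&F\\ \hline
(22,11)&[4,2,23]&(37,37)&[8,6,23]&(43,43)&[4,0,43]\\
(28,7)&[7,7,23]&(38,19)&[4,2,39]&(44,11)&[12,10,23]\\
(30,3)&[4,2,31]&(40,5)&[7,1,23]&(45,5)&[8,2,23]\\
(30,5)&[8,8,23]&(42,2)&[3,0,56]&(46,23)&[4,2,47]\\
(33,11)&[11,11,23]&(42,3)&[7,7,31]&(48,3)&[7,5,31]\\
(34,17)&[7,5,23]&(42,7)&[8,4,23]&&
\end{array}
\]
The form $[3,0,56]$ is realizable by Lemma \ref{Three}. The others are realizable by Lemma \ref{Add}, applied to rows 1, 5, 7, 10, 14 and 17.
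\end{proof}

\begin{cor}
For given $d$ and $p$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every primitively polarized K3 surface of degree $2d$ over $k$ lifts, with its polarization, to $W$.
\item[(ii)] Every such surface lifts, with its polarization, to $W/p^2W$.
\item[(iii)] Either $p\nmid d$, or $p^2\mid d$, or $(d,p)$ is exceptional.
\end{enumerate}
In particular, every polarized K3 surface of degree at most $42$ over $k$ lifts to $W$. This fails in degree $44$ for $p=11$.
\end{cor}
\begin{proof}
A smooth point has a formal lift to $W$, which is algebraizable because the line bundle is ample. The ring in Proposition \ref{LocalEq} has no local $W$-homomorphism to $W/p^2W$. So the equivalences follow from Theorem \ref{Stack}. A polarization which is not primitive is a power of a primitive one of smaller degree.
\end{proof}

\begin{rem}
For a prime number $d$, the stack $\Fk_{2d}$ is smooth over $\Z$ exactly when
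\[
d\in\{2,3,5,7,11,13,17,19,23,29,31,41,47\}.
\]
These are the primes for which the modular curve $X_0(d)^+$ has genus zero, with $59$ and $71$ omitted.
\end{rem}

\subsection{Moduli Spaces with a Level Structure}
Let $L_0=U^{\oplus3}\oplus E_8^{\oplus2}$, with standard basis $e_1,f_1$ of the first summand. Let $L_{2d}$ be the orthogonal complement of $e_1-df_1$. Fix a finite set of primes $\Bk$, with product $N_\Bk$, and put $\Z_\Bk=\prod_{\ell\in\Bk}\Z_\ell$. In contrast to \cite{Riz06}, we do not require $\Bk$ to contain the divisors of $2d$. Let $\Gamma_\Bk$ be the stabilizer of $e_1-df_1$ in ${\rm O}(L_0\otimes\Z_\Bk)$.

Let $(\pi\colon X\to S,\lambda)$ be an object of $\Fk_{2d}$ over a $\Z[1/N_\Bk]$-scheme $S$. Give $R^2_{\rm et}\pi_*\Z_\Bk(1)$ the negative of the cup product. Consider the isometries
\[
L_0\otimes\Z_\Bk\longrightarrow R^2_{\rm et}\pi_*\Z_\Bk(1)
\]
which send $e_1-df_1$ to $c_1(\lambda)$. They exist at every geometric point \cite[\S2.4]{Riz06}, so they form a pro-\'etale $\Gamma_\Bk$-torsor $I$ over $S$.

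\begin{dfn}
For an open subgroup $\Kg\subset\Gamma_\Bk$, a \emph{full level $\Kg$-structure} is a section of the finite \'etale cover $I/\Kg\to S$. We denote the resulting stack over $\Z[1/N_\Bk]$ by $\Fk^{\rm full}_{2d,\Kg}$. A \emph{full level $n$-structure} is the case where $\Bk$ is the set of prime divisors of $n$ and $\Kg$ consists of the elements congruent to $1$ modulo $n$.
\end{dfn}

\begin{thm}\label{Main}
Let $n\ge3$ be an integer whose prime divisors lie in $\Bk$, and suppose that $\Kg$ acts trivially on $L_{2d}/nL_{2d}$. Then $\Fk^{\rm full}_{2d,\Kg}$ is a separated regular algebraic space, flat of finite type and of relative dimension $19$ over $\Z[1/N_\Bk]$. The largest open subscheme of $\Spec(\Z[1/N_\Bk])$ over which it is smooth is the complement of
\[
\{\,p\ :\ p\ex d\ \text{ and }\ (d,p)\text{ is not exceptional}\,\}.
\]
\end{thm}
\begin{proof}
By construction the forgetful morphism to $\Fk_{2d}\otimes\Z[1/N_\Bk]$ is finite, \'etale and surjective. By \cite[Thm. 4.3.3]{Riz06} and Theorem \ref{Stack}, the source is a Deligne--Mumford stack with all the stated properties. It remains to show that its geometric points have no non-trivial automorphisms.

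Let $g$ be an automorphism of such a point, with underlying surface $X$. It preserves the polarization, so it has finite order \cite[Prop. 3.3.3]{Riz06}. Let $\ell$ be an odd prime dividing $n$ if there is one, and let $\ell=2$ otherwise. On the primitive part of $H^2_{\rm et}(X,\Z_\ell(1))$ the action of $g$ is congruent to $1$ modulo $\ell$, and modulo $4$ if $\ell=2$. Being of finite order, it is trivial. As $g$ also fixes the class of the polarization, it acts trivially on $H^2_{\rm et}(X,\Q_\ell)$. The automorphism group of a K3 surface acts faithfully on this space. This is \cite[Thm. 1.4]{Keu16} in every positive characteristic, and \cite[\S3.4]{Riz06} in characteristic zero. Hence $g$ is the identity.
\end{proof}

\begin{rem}
For $d\ge2$ the bound $n\ge3$ cannot be lowered. Take a complex elliptic K3 surface with a section $s$, fiber class $f$ and N\'eron--Severi lattice $U$. The class $s+(d+1)f$ is a primitive polarization of degree $2d$. Inversion in the fibers acts as $1$ on $U$ and as $-1$ on $U^\perp$. Since $H^2(X,\Z)=U\oplus U^\perp$, it preserves every full level $2$-structure.
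\end{rem}

\end{document}
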